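\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}

\title{\Large A short construction of sticky reflected distorted Brownian motion and of the dynamical wetting model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fattler, Grothaus and Vo{\ss}hall associated a diffusion on $[0,\infty)^n$ with a weighted gradient form. They showed that it solves a stochastic differential equation with sticky reflection for quasi every starting point. We give a short proof of this theorem. A single one-dimensional integration by parts identifies the generator on all faces of the orthant at once. A Dynkin formula with integrable right-hand side, proved by optional sampling, then yields both the martingale problem and the Skorokhod decomposition. The argument needs no energy measures, Revuz correspondence or Fukushima decomposition, and no change of time or measure. It also shows that the square integrability of the drift can be dropped from the hypotheses, both in the general theorem and in its application to the wetting model.
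\end{abstract}

\section{Introduction}

The $\nabla\phi$ model describes an interface between two phases by its heights $\phi(x)$ above the sites of a finite set $\Lambda\subset\mathbb{Z}^d$. Its reversible dynamics was studied by Funaki and Spohn \cite{FS97}. If the interface lies above a hard wall and is rewarded for touching it, one obtains the wetting model, see \cite{DGZ05} for its equilibrium theory. The corresponding dynamics was proposed by Deuschel and Funaki \cite[Sect.~15]{Fu05}. It is an instance of the system
\begin{equation}\label{sde}
dX^j_t=\one_{\{X^j_t>0\}}\Big(\sqrt2\,dB^j_t+\partial_j\ln\varrho(X_t)\,dt\Big)+\frac1s\,\one_{\{X^j_t=0\}}\,dt,\qquad j=1,\dots,n,
\end{equation}
on $E:=[0,\infty)^n$, where $\varrho$ is a density and $s>0$ is the strength of the pinning. Already for $n=1$ without interaction there is no strong solution \cite{EP14}, so one looks for weak solutions.

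Fattler, Grothaus and Vo{\ss}hall \cite{FGV12} constructed a diffusion from a Dirichlet form whenever $\varrho$ satisfies a Hamza condition. They proved that it solves \eqref{sde} for quasi every starting point if, in addition, $\varrho\in C^1(E)$ and $\sqrt\varrho\in H^{1,2}((0,\infty)^n)$. Their proof integrates by parts inductively over the faces of $E$, computes energy measures, shows that the measures involved have bounded potentials, identifies the corresponding additive functionals and applies the Fukushima decomposition. The revised version \cite{FGV16} imposes the Sobolev condition on every face and adds an ergodic theorem. For a smaller class of densities, Grothaus and Vo{\ss}hall \cite{GV18} reach every starting point by time change, products and a Girsanov transformation. These two refinements are not our subject.

We prove the theorem of \cite{FGV12} from two facts. The first is that every $F\in C^1_c([0,\infty))$ satisfies
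\begin{equation}\label{ftc}
\int_{[0,\infty)}\Big(\one_{\{r>0\}}F'(r)+\frac1s\,\one_{\{r=0\}}F(r)\Big)\,(dr+s\,\delta_0(dr))=-F(0)+F(0)=0.
\end{equation}
Thus the boundary term is an ordinary drift, and this drift is automatically locally \emph{integrable} for the reversible measure. The second fact is that integrability suffices for Dynkin's formula at quasi every starting point (Lemma \ref{dynkin}). This one lemma replaces both the theory of additive functionals and the theorem on martingale problems which \cite{FGV12} quotes from \cite{AR95}.

Several ingredients are due to others. The product form \eqref{form} of the energy and the one-dimensional version of the operator \eqref{gen} appear in \cite{GV18}. The route from the generator through the martingale problem to a sticky equation was taken for bounded smooth domains, with the generator in $L^2$, by Grothaus and Vo{\ss}hall \cite{GV14} and by Vo{\ss}hall \cite{Vo15}. These are the arguments closest to ours. The closability argument is the usual one under a Hamza condition \cite[Chap.~II, Sect.~2]{MR92}, and the recovery of the Brownian motion is classical \cite[Chap.~II, Sect.~7]{IW89}. Statements more general than Lemma \ref{dynkin} are known through the theory of smooth measures, see \cite[Sect.~5.4]{FOT11} and \cite{Fuk99}. We do not use them. Our direct proof adapts the classical hitting time argument which shows that an almost everywhere finite excessive function is finite quasi everywhere.

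Section \ref{sec:form} treats the form and its generator, Section \ref{sec:process} the diffusion, Section \ref{sec:sde} the equation and Section \ref{sec:wetting} the wetting model. The results are the following.
\begin{enumerate}[(i)]
\item Under the Hamza condition, the form defines a conservative diffusion, which is the unique symmetric solution of the martingale problem (Theorems \ref{thm:form}, \ref{thm:process} and \ref{thm:mp}).
\item If $\varrho\in C^1(E)$, this diffusion solves \eqref{sde} for quasi every starting point (Theorem \ref{thm:decomp} and Corollary \ref{cor:sde}). No Sobolev condition is needed, and $\varrho$ may have zeros.
\item The dynamical wetting model exists in every dimension, without any integrability assumption on the derivative of the potential (Theorem \ref{thm:wetting}).
\end{enumerate}

\section{The analytic setting}\label{sec:form}

Fix $n\in\mathbb{N}$ and $s>0$, and put
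\[
I:=\{1,\dots,n\},\qquad E:=[0,\infty)^n,\qquad m:=\prod_{i\in I}\big(dx_i+s\,\delta_0(dx_i)\big).
\]
The faces $E_+(B):=\{x\in E\mid x_i>0\Leftrightarrow i\in B\}$, $B\subset I$, form a partition of $E$. On $E_+(B)\cong(0,\infty)^B$ the measure $m$ is $s^{n-\#B}$ times Lebesgue measure. The following condition, whose second part is the Hamza condition, is assumed throughout Sections \ref{sec:form}--\ref{sec:sde}.

\begin{condition}\label{cond:hamza}
The Borel function $\varrho$ is $m$-integrable and $m$-a.e.\ positive. For every $\varnothing\ne B\subset I$, $m$-almost every point of $E_+(B)$ has a neighborhood in $E_+(B)$ on which $1/\varrho$ is $m$-integrable.
\end{condition}

The finite measure $\mu:=\varrho\,m$ has full support. A constant factor in $\varrho$ plays no role, so we take $\mu(E)=1$. Let $\cD:=C^2_c(E)$ consist of the functions with compact support in $E$ whose derivatives up to order two exist in the interior and extend continuously to $E$. By continuity, the extended derivatives are also the derivatives along coordinate half-lines lying in the boundary.

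\subsection{The Dirichlet form}

Write $\partial_i^+f:=\one_{\{x_i>0\}}\partial_if$ and define
\begin{equation}\label{form}
\cE(f,g):=\sum_{i\in I}\int_E\partial_i^+f\;\partial_i^+g\,d\mu,\qquad f,g\in\cD.
\end{equation}
Splitting the integral over the faces gives $\sum_{B\neq\varnothing}\sum_{i\in B}\int_{E_+(B)}\partial_if\,\partial_ig\,d\mu$, which is the form of \cite{FGV12}. As usual, $\cE_1:=\cE+(\cdot,\cdot)_{L^2(\mu)}$.

\begin{theorem}\label{thm:form}
The form $(\cE,\cD)$ is densely defined and closable on $L^2(\mu)$. Its closure $(\cE,D(\cE))$ is a regular, strongly local and conservative symmetric Dirichlet form.
\end{theorem}

\begin{proof}
The space $\cD$ is uniformly dense in $C_c(E)$, hence dense in $L^2(\mu)$. Suppose that $f_k\in\cD$, $f_k\to u$ and $\partial_i^+f_k\to w_i$ in $L^2(\mu)$. We claim:
\begin{equation}\label{local}
\text{if $u$ is a.e.\ constant on a relatively open set $G\subset E$, then $w_i=0$ a.e.\ on $G$.}
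\end{equation}
On a face $E_+(B)$ with $i\notin B$ this is trivial. If $i\in B$, then $G\cap E_+(B)$ is, up to a null set, a countable union of balls $U$ of that face with $\int_U\varrho^{-1}dm<\infty$. By the Cauchy--Schwarz inequality both sequences converge in $L^1(U;m)$. So $w_i$ is the $i$-th distributional derivative of $u$ on $U$, and it vanishes there.

For $u=0$ and $G=E$, \eqref{local} is closability. Hence $\partial_i^+$ and formula \eqref{form} extend to $D(\cE)$. If $f,g\in D(\cE)$ and $g$ is constant near the support of $f$, then by \eqref{local} one factor of each product in \eqref{form} vanishes at almost every point. This is strong locality.

If $\theta$ is smooth with $\theta(0)=0$ and $|\theta'|\le1$, then $f\in\cD$ implies $\theta(f)\in\cD$ and $\cE(\theta(f),\theta(f))\le\cE(f,f)$. So the form is Markovian, and its closure is a Dirichlet form \cite[Theorem 3.1.1]{FOT11}. It is regular, with core $\cD$. Finally, let $\chi\in\cD$ equal $1$ near $0$ and put $\chi_k:=\chi(\cdot/k)$. Then $\chi_k\to1$ and $\partial^+_i\chi_k\to0$ in $L^2(\mu)$. Thus $1\in D(\cE)$ and $\cE(1,\cdot)=0$, so the semigroup of $\cE$ preserves constants.
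\end{proof}

\subsection{The generator}

Let $(H,D(H))$ be the nonnegative self-adjoint operator of $\cE$, and put $T_t:=e^{-tH}$ and $G_\alpha:=(\alpha+H)^{-1}$. The next condition is assumed only where stated.

\begin{condition}\label{cond:C1}
$\varrho\in C^1(E)$.
\end{condition}

For such $\varrho$ the Hamza condition holds automatically, because $1/\varrho$ is locally bounded on $\{\varrho>0\}$. We set $\partial_i\ln\varrho:=0$ on the null set $\{\varrho=0\}$ and define, for $f\in\cD$,
\begin{equation}\label{gen}
b_i:=\one_{\{x_i>0\}}\,\partial_i\ln\varrho+\frac1s\,\one_{\{x_i=0\}},\qquad
Lf:=\sum_{i\in I}\Big(\one_{\{x_i>0\}}\,\partial_i^2f+b_i\,\partial_if\Big).
\end{equation}

\begin{proposition}\label{prop:ibp}
Assume Condition \ref{cond:C1}. For all $f,g\in\cD$ we have $Lf\in L^1(\mu)$ and
\[
\cE(f,g)=-\int_E Lf\;g\,d\mu.
\]
\end{proposition}

\begin{proof}
The function $\varrho\,Lf$ is bounded and has compact support, so $Lf\in L^1(\mu)$. Apply \eqref{ftc} to $F=\varrho\,g\,\partial_if$ in the variable $x_i$, and integrate over the other variables. This gives
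\[
\int_E\Big(\partial_i^+f\;\partial_i^+g+g\,\big(\one_{\{x_i>0\}}\,\partial_i^2f+b_i\,\partial_if\big)\Big)\varrho\,dm=0.
\]
Now sum over $i$.
\end{proof}

\section{The associated diffusion process}\label{sec:process}

Capacity, quasi continuity and ``quasi every'' (q.e.) refer to $\cE$. For a Markov process $(X_t,\bP_x)$ we write $p_tf(x):=\bE_xf(X_t)$ and $\bP_\mu:=\int\bP_x\,\mu(dx)$. We use three basic facts from \cite{FOT11}. They hold for every regular, strongly local Dirichlet form and say nothing about the boundary behavior.
\begin{enumerate}[(F1)]
\item There is a $\mu$-symmetric Hunt process, continuous up to its lifetime, which is \emph{properly associated} with $\cE$. This means that $p_tf$ is a quasi continuous version of $T_tf$ for Borel $f\in L^2(\mu)$ and $t>0$. Any two $\mu$-symmetric Hunt processes with $L^2$-semigroup $(T_t)$ are \emph{equivalent}: their transition functions agree outside a $\mu$-null set whose complement is invariant for both. (Theorems 7.2.2, 4.2.3 and 4.2.8.)
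\item A Borel set $N$ has capacity zero if and only if each compact subset of $N$ is $\bP_\mu$-a.s.\ never hit. In that case $N$ lies in a $\mu$-null Borel set of capacity zero whose complement is invariant. (Section 2.1, Theorems 4.1.1 and 4.2.1.)
\item Each $u\in D(\cE)$ has a quasi continuous Borel version $\tilde u$, unique up to a set of capacity zero. For q.e.\ $x$, the map $t\mapsto\tilde u(X_t)$ is $\bP_x$-a.s.\ continuous up to the lifetime. (Theorem 2.1.3, Lemma 2.1.4 and Theorem 4.2.2.)
\end{enumerate}

\begin{theorem}\label{thm:process}
There is a strong Markov process $\bM=(\Omega,\cF,(\cF_t),(X_t),(\bP_x)_{x\in E})$ on $E$, with continuous paths and infinite lifetime, which is properly associated with $\cE$. It is unique up to equivalence, it is $\mu$-symmetric, and $\mu$ is invariant.
\end{theorem}

\begin{proof}
Take the process from (F1). Since $T_k1=1$, (F1) and (F3) give $p_k1=1$ q.e.\ for all $k\in\mathbb{N}$. Enlarge the exceptional set as in (F2) and turn its points into traps. The lifetime is now infinite, and $p_tf$ has changed only on a set of capacity zero. Symmetry and $p_t1=1$ imply invariance.
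\end{proof}

We realize $\bM$ on $C([0,\infty),E)$ with the usual augmented filtration. The following lemma is the main step.

\begin{lemma}\label{dynkin}
Let $u\in D(\cE)$ be quasi continuous and let $v\in L^1(\mu)$, both Borel. Suppose that $\cE(u,g)=-\int_E vg\,d\mu$ for all $g\in\cD$. Then, for q.e.\ $x$,
\[
M_t:=u(X_t)-u(X_0)-\int_0^tv(X_r)\,dr,\qquad t\ge0,
\]
is a continuous $\bP_x$-martingale, and the integral converges absolutely $\bP_x$-a.s.
\end{lemma}

\begin{proof}
Put $h:=u-v\in L^1(\mu)$ and
\[
Z:=\int_0^\infty e^{-r}h(X_r)\,dr,\qquad Rh(x):=\bE_xZ,\qquad Y_t:=\int_0^te^{-r}h(X_r)\,dr+e^{-t}u(X_t).
\]
Here $Rh$ is defined wherever $R|h|<\infty$. By invariance, $\int R|h|\,d\mu=\int|h|\,d\mu<\infty$. Let $N$ be the Borel set of points at which $R|h|=\infty$ or $Rh\ne u$.

\emph{Step 1: $\mu(N)=0$.} By assumption $\cE_1(u,g)=\int hg\,d\mu$ for $g\in\cD$. This extends to bounded $g\in D(\cE)$. Indeed, let $g_k\in\cD$ converge to $g$ in $D(\cE)$, and let $\theta\in C_c^\infty(\mathbb{R})$ be the identity on $[-\|g\|_\infty,\|g\|_\infty]$. The functions $\theta(g_k)\in\cD$ are uniformly bounded and converge to $g$ in $L^2(\mu)$. They are bounded in $D(\cE)$, so they also converge weakly there, and we can pass to the limit on both sides. For bounded Borel $\varphi$ we may therefore take $g=G_1\varphi=R\varphi$, and symmetry gives
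\[
\int u\varphi\,d\mu=\cE_1(u,G_1\varphi)=\int h\,R\varphi\,d\mu=\int\varphi\,Rh\,d\mu.
\]
Hence $u=Rh$ almost everywhere.

\emph{Step 2: $N$ has capacity zero.} Let $\sigma$ be a bounded stopping time. Under $\bP_\mu$, and under $\bP_x$ for $x\notin N$, the strong Markov property shows that almost surely
\begin{equation}\label{markov}
R|h|(X_\sigma)<\infty\qquad\text{and}\qquad\bE[Z\mid\cF_\sigma]=Y_\sigma+e^{-\sigma}(Rh-u)(X_\sigma).
\end{equation}
Under $\bP_\mu$ each $X_t$ has law $\mu$, so Step 1 and \eqref{markov} give $Y_t=\bE_\mu[Z\mid\cF_t]$. By (F3) this martingale is continuous, and optional sampling gives $Y_\sigma=\bE_\mu[Z\mid\cF_\sigma]$. Comparing with \eqref{markov}, we find that $X_\sigma\notin N$ holds $\bP_\mu$-a.s. Now let $\sigma_K$ be the entrance time of a compact set $K\subset N$, and take $\sigma=\sigma_K\wedge t$. Since $X_\sigma\in K$ on $\{\sigma_K\le t\}$, this event is $\bP_\mu$-null for every $t$. So $N$ has capacity zero by (F2).

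\emph{Step 3: the martingale.} For q.e.\ $x$, by (F2) and (F3), the path $\bP_x$-a.s.\ avoids $N$ and $u(X_t)$ is continuous. In particular $R|h|(x)<\infty$, so $v(X_r)=u(X_r)-h(X_r)$ is locally integrable in $r$. By \eqref{markov}, $Y$ is a continuous $\bP_x$-martingale. Fubini's theorem gives
\[
M_t=e^tY_t-Y_0-\int_0^te^rY_r\,dr,
\]
and conditioning on $\cF_q$, $q\le t$, shows that the right-hand side is a martingale.
\end{proof}

\begin{theorem}\label{thm:mp}
For every $u\in D(H)$ the process
\[
\tilde u(X_t)-\tilde u(X_0)+\int_0^tHu(X_r)\,dr,\qquad t\ge0,
\]
is a $\bP_x$-martingale for q.e.\ $x$. Up to equivalence, $\bM$ is the only $\mu$-symmetric diffusion with this property.
\end{theorem}

\begin{proof}
Apply Lemma \ref{dynkin} with $v=-Hu\in L^2(\mu)\subset L^1(\mu)$. Now let $p'_t$ and $R'_\alpha$ be the transition function and resolvent of another such diffusion. By symmetry each $p'_t$ is a contraction of $L^2(\mu)$. For $f\in C_c(E)$ and $u=G_\alpha f$, taking expectations gives $p'_tu-u=-\int_0^tp'_rHu\,dr$ in $L^2(\mu)$. The Laplace transform of this identity is $u=R'_\alpha(\alpha u+Hu)$, that is, $G_\alpha f=R'_\alpha f$. Both $T_tf$ and $p'_tf$ are $L^2$-continuous in $t$, so they agree. The two processes thus have the same $L^2$-semigroup, and (F1) applies.
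\end{proof}

\section{Analysis of the process by martingales}\label{sec:sde}

\begin{theorem}\label{thm:decomp}
Assume Condition \ref{cond:C1} and let $f,g\in\cD$. For q.e.\ $x$, the additive functional
\[
M^{[f]}_t:=f(X_t)-f(X_0)-\int_0^tLf(X_r)\,dr
\]
is a continuous square integrable $\bP_x$-martingale, and
\begin{equation}\label{bracket}
\big\langle M^{[f]},M^{[g]}\big\rangle_t=2\sum_{i\in I}\int_0^t\big(\partial_i^+f\;\partial_i^+g\big)(X_r)\,dr.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ibp} and Lemma \ref{dynkin}, $M^{[f]}$, $M^{[g]}$ and $M^{[fg]}$ are continuous martingales for q.e.\ $x$. It\^o's product rule for $f(X)g(X)$ then shows that
\[
\big\langle M^{[f]},M^{[g]}\big\rangle_t-\int_0^t\big(L(fg)-fLg-gLf\big)(X_r)\,dr
\]
is a continuous local martingale. It has finite variation, so it vanishes. The integrand equals $2\sum_i\partial_i^+f\,\partial_i^+g$, which proves \eqref{bracket}. Since this function is bounded, the martingales are square integrable.
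\end{proof}

\begin{corollary}[Skorokhod decomposition]\label{cor:sde}
Assume Condition \ref{cond:C1}. For q.e.\ $x$, the process $X$ is a weak solution of \eqref{sde} under $\bP_x$. More precisely, on the product of $(\Omega,(\cF_t),\bP_x)$ with an $n$-dimensional Wiener space there is a standard $n$-dimensional Brownian motion $(B_t)$, relative to the product filtration, such that almost surely, for all $t\ge0$ and $j\in I$,
\begin{gather*}
X^j_t=x_j+\sqrt2\int_0^t\one_{\{X^j_r>0\}}\,dB^j_r+\int_0^t\one_{\{X^j_r>0\}}\,\partial_j\ln\varrho(X_r)\,dr+\ell^j_t,\\
\ell^j_t:=\frac1s\int_0^t\one_{\{X^j_r=0\}}\,dr.
\end{gather*}
\end{corollary}

\begin{proof}
Choose $f_{jk}\in\cD$ equal to the $j$-th coordinate on $[0,k+1]^n$. Theorem \ref{thm:decomp} holds for these countably many functions outside one set of capacity zero. On $[0,k]^n$ we have $Lf_{jk}=b_j$, and the exit times from these cubes increase to infinity. Hence the processes
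\[
M^j_t:=X^j_t-x_j-\int_0^tb_j(X_r)\,dr
\]
are continuous local martingales with $\langle M^i,M^j\rangle_t=2\delta_{ij}\int_0^t\one_{\{X^j_r>0\}}\,dr$. Let $W$ be the Brownian motion on the second factor, and set
\[
B^j_t:=\frac1{\sqrt2}\,M^j_t+\int_0^t\one_{\{X^j_r=0\}}\,dW^j_r.
\]
Then $\langle B^i,B^j\rangle_t=\delta_{ij}t$, so $(B_t)$ is a Brownian motion by L\'evy's theorem. The integral $\int\one_{\{X^j=0\}}\,dM^j$ has zero bracket and therefore vanishes. It follows that $\sqrt2\int\one_{\{X^j>0\}}\,dB^j=\int\one_{\{X^j>0\}}\,dM^j=M^j$, which is the assertion.
\end{proof}

\begin{remark}
The process $\ell^j$ is nondecreasing, starts at $0$ and satisfies $\int_0^\infty X^j_t\,d\ell^j_t=0$, and $s\ell^j_t$ is the time spent at $0$ by $X^j$. These are the side conditions of Deuschel and Funaki. Writing each indicator as a sum over faces gives the face-by-face decomposition of \cite{FGV12}, whose Brownian terms are to be read as stochastic integrals.
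\end{remark}

\section{Application to the wetting model in dimension $d+1$}\label{sec:wetting}

Let $d,N\in\mathbb{N}$, $\Lambda:=\{1,\dots,N\}^d$ and $E=[0,\infty)^\Lambda$. A configuration $\phi\in E$ is extended by zero outside $\Lambda$. Its energy is
\[
U(\phi):=\sum_{\{x,y\}}V(\phi_x-\phi_y),
\]
where the sum runs over the nearest neighbor bonds of $\mathbb{Z}^d$ that meet $\Lambda$.

\begin{condition}\label{cond:V}
The potential $V\in C^1(\mathbb{R})$ is even, $V\ge-c$ for some $c\ge0$, and $\kappa:=\int_{\mathbb{R}}e^{-V(r)}\,dr<\infty$.
\end{condition}

\begin{theorem}\label{thm:wetting}
Assume Condition \ref{cond:V} and let $s>0$. Then $Z_\Lambda:=\int_Ee^{-U}dm$ is finite, and all results of Sections \ref{sec:form}--\ref{sec:sde} hold for $\varrho:=e^{-U}/Z_\Lambda$. In particular, there is a conservative diffusion, reversible for the Gibbs measure $\varrho\,m$, which for q.e.\ initial configuration is a weak solution of
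\[
d\phi_t(x)=\one_{\{\phi_t(x)>0\}}\Big(\sqrt2\,dB_t(x)-\sum_{y:\,|y-x|=1}V'\big(\phi_t(x)-\phi_t(y)\big)\,dt\Big)+\frac1s\,\one_{\{\phi_t(x)=0\}}\,dt,\quad x\in\Lambda.
\]
\end{theorem}

\begin{proof}
For every $a\in\mathbb{R}$,
\[
\int_{[0,\infty)}e^{-V(r-a)}\,(dr+s\,\delta_0(dr))\le\kappa+se^c.
\]
In $e^{-U}$ keep the factors of the bonds $\{x-e_1,x\}$, $x\in\Lambda$, and bound each other factor by $e^c$. Integrate the variables $\phi_x$ in decreasing order of the first coordinate of $x$. Each variable then occurs in exactly one remaining factor when it is integrated, so $Z_\Lambda\le\mathrm{const}\cdot(\kappa+se^c)^{N^d}$. Thus $\varrho$ is integrable, positive and $C^1$, and Conditions \ref{cond:hamza} and \ref{cond:C1} hold. Since $V'$ is odd, $\partial_{\phi_x}\ln\varrho=-\sum_{y:\,|y-x|=1}V'(\phi_x-\phi_y)$. The equation now follows from Corollary \ref{cor:sde}.
\end{proof}

\end{document}
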